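\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{result}[definition]{Result}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Oc}{\mathcal{O}}

\begin{document}

\title[Runge embeddings of affine varieties]{Runge embeddings of affine varieties, polynomial curves, and the classification in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Runge embedding; affine surface; uniruled variety; Runge tube; Loewner PDE}
\subjclass[2020]{Primary: 32E30, 32Q28, 32Q65, 14R25, 32M17}

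\begin{abstract}
We characterize the smooth affine surfaces that are biholomorphic to Runge domains in $\C^2$. They are the line bundles over those smooth affine curves which admit an injective holomorphic immersion into $\C^2$. The condition on the curve is automatic when the irregularity of the surface is at most one. In particular, the only rational examples are the products $(\C\setminus A)\times\C$ with $A$ finite.

In every dimension, an affine variety with a Runge embedding in $\C^n$ is covered by polynomial curves, and one with a Runge embedding in a uniruled affine variety is uniruled. We also construct Runge tubes over arbitrary injectively immersed Riemann surfaces in $\C^2$, and we describe the affine surfaces that are Loewner ranges of complete hyperbolic Runge domains.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

By the embedding theorem of Remmert, Narasimhan and Bishop, every Stein manifold is a closed submanifold of some Euclidean space. Much less is known when the source and the target have the same dimension. An injective holomorphic map $F:X\to W$ between Stein manifolds of equal dimension is a \emph{Runge embedding} if every holomorphic function on $F(X)$ is a locally uniform limit of holomorphic functions on $W$. Gorai and Paul \cite{GP} ask: \emph{Which Stein manifolds have a Runge embedding in a given Stein manifold $W$ with the density property?} They give several sufficient conditions, and they regard a characterization as out of reach even for $W=\C^n$. In this paper we give one for affine surfaces and $W=\C^2$.

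Throughout, manifolds are connected and varieties are irreducible and defined over $\C$. The embeddings are holomorphic and in general transcendental. A \emph{polynomial curve} in an affine variety $X$ is a nonconstant morphism $\C\to X$.

The classical obstruction is topological. A Stein Runge domain $X\subset\C^n$ has $H_n(X,\Z)=0$ and torsion free $H_{n-1}(X,\Z)$ \cite{AN}. On the side of existence, Bracci, Raissy and Stens{\o}nes \cite{BRS} found a Runge embedding of $\C^*\times\C$ in $\C^2$. Forstneri\v c and Wold \cite{FW} embedded the normal bundles of closed submanifolds, and Gorai and Paul \cite[Theorem~1.4]{GP} embedded $(\C^{n-1}\setminus\{f=0\})\times\C$ in $\C^n$. All these examples are vector bundles. Our first result shows that among affine surfaces there are no others.

\begin{theorem}\label{thm-surfaces}
For a smooth affine surface $X$ the following are equivalent.
\begin{itemize}
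\item[(i)] $X$ admits a Runge embedding in $\C^2$.
\item[(ii)] $X$ is algebraically isomorphic to the total space of a line bundle over a smooth affine curve $C$, and $C$ admits an injective holomorphic immersion into $\C^2$.
\end{itemize}
\end{theorem}

Thus a transcendental approximation property determines the algebraic structure of $X$. Homology does not detect this, since there are many contractible smooth affine surfaces other than $\C^2$.

The genus of $C$ equals the irregularity $q(X)$ of a smooth projective compactification of $X$. For small genus the condition on $C$ can be dropped.

\begin{corollary}\label{cor-rational}
Let $X$ be a smooth affine surface.
\begin{itemize}
\item[(i)] If $q(X)\le 1$, then $X$ has a Runge embedding in $\C^2$ if and only if it is a line bundle over a smooth affine curve.
\item[(ii)] If $q(X)=0$, for instance if $X$ is rational, then $X$ has a Runge embedding in $\C^2$ if and only if $X\cong(\C\setminus A)\times\C$ for a finite set $A$.
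\item[(iii)] For a nonconstant polynomial $g$, the surface $\C^2\setminus\{g=0\}$ has a Runge embedding in $\C^2$ if and only if $g$ depends on one variable only after a polynomial change of coordinates.
\end{itemize}
\end{corollary}

Parts (ii) and (iii) are a converse to \cite[Theorem~1.4]{GP} for algebraic surfaces. The necessity in Theorem~\ref{thm-surfaces} comes from the next theorem, which holds in all dimensions.

\begin{theorem}\label{thm-curves}
Let $X$ and $W$ be smooth affine varieties of dimension $n\ge2$, and assume that $X$ has a Runge embedding in $W$.
\begin{itemize}
\item[(i)] If $W=\C^n$, then a polynomial curve passes through every point of $X$.
\item[(ii)] If $W$ is uniruled, then $X$ is uniruled.
\end{itemize}
\end{theorem}

Part (ii) applies to every $W$ with a nontrivial algebraic action of $\C$ or $\C^*$. This includes the usual affine examples with the density property. The sufficiency in Theorem~\ref{thm-surfaces} comes from the following result.

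\begin{theorem}\label{thm-tubes}
Let $C$ be an open Riemann surface. Then $C\times\C$ has a Runge embedding in $\C^2$ if and only if $C$ admits an injective holomorphic immersion into $\C^2$.
\end{theorem}

In \cite{FW} the image of $C$ is assumed to be holomorphically convex. Here it need not even be locally closed. We also obtain a birational statement and an application to the Loewner PDE.

\begin{corollary}\label{cor-birational}
Let $M$ be a variety of dimension $n\ge2$. If $M$ is ruled, then it is birational to a smooth affine variety with a Runge embedding in $\C^n$. If $M$ is birational to such a variety, then it is uniruled. For $n=2$ the three conditions are equivalent.
\end{corollary}

\begin{corollary}\label{cor-loewner}
A smooth affine surface is the Loewner range of a Herglotz vector field on a complete hyperbolic Runge domain in $\C^2$ if and only if it satisfies condition {\rm(ii)} of Theorem~\ref{thm-surfaces}.
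\end{corollary}

\begin{remark}
These results fall short of answering the question of Gorai and Paul for arbitrary Stein manifolds, and they do not settle the Loewner PDE on arbitrary complete hyperbolic domains. For $q(X)\ge2$, Theorem~\ref{thm-surfaces} leaves the condition on $C$. Whether it always holds is a case of the embedding problem for Riemann surfaces \cite{BN}, which we do not solve.
\end{remark}

The closest earlier work on the necessity side is symplectic. Cieliebak and Eliashberg \cite{CE} relate polynomially convex domains to Stein subdomains of $\C^n$. Seidel and Smith \cite{SS} used Floer theory to distinguish products of Ramanujam's surface from Euclidean space, and symplectic homology is used in a similar way in \cite[Proposition~8.8]{ADGWX}. McLean \cite{McLean} showed that a symplectic form of uniruledness passes to Liouville subdomains and implies algebraic uniruledness. The argument of Section~\ref{sec-curves} is an adaptation of his, and Theorem~\ref{thm-curves}(i) can also be deduced from his results together with Lemma~\ref{lem-form}. We give a direct proof. The use of Stokes' theorem in it is due to Abouzaid and Seidel \cite{AS}. The expansion of thin tubes in Section~\ref{sec-tubes} follows \cite{FW}, and the limit process there follows \cite{ABW} and \cite[Theorem~3.3]{GP}.

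The proof of Theorem~\ref{thm-surfaces} has four steps.
\begin{itemize}
\item[(a)] A gradient flow compresses the whole of $X$ into a compact set in finite time. By the Runge property, the K\"ahler form on that compact set extends to $\PP^n$.
\item[(b)] Gromov's pseudoholomorphic lines then give larger and larger holomorphic discs in $X$ with a common bound on their area. They converge to polynomial curves.
\item[(c)] In dimension two this yields a fibration by affine lines. The topological obstruction rules out its degenerate fibres.
\item[(d)] Conversely, we make compact pieces of an immersed curve polynomially convex by perturbing the periods of $z_1\,dz_2$, and we expand their tubular neighborhoods by Anders\'en--Lempert theory.
\end{itemize}
Steps (a) and (b) are in Section~\ref{sec-curves}, step (d) in Section~\ref{sec-tubes}, and step (c) in Section~\ref{sec-surfaces}. The last section concerns the Loewner PDE.

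\section{Preliminaries}\label{sec-prelims}

We put $d^c=\frac{i}{2\pi}(\bar\partial-\partial)$. For a smoothly bounded domain $\Sigma\Subset\C$, the integral $\int_{\partial\Sigma}d^cv$ is then $1/2\pi$ times the integral of the outward normal derivative of $v$.

We use the following standard facts on a Stein manifold $W$ (see \cite{Forstneric,Stout}). If $X\subset W$ is a Stein Runge domain, then compact $\Oc(X)$-convex sets are $\Oc(W)$-convex. A compact $\Oc(W)$-convex set $K$ has a basis of Stein Runge neighborhoods. It is also the zero set of a smooth plurisubharmonic function $\tau\ge0$ on $W$ that is strictly plurisubharmonic off $K$.

The first result we quote supplies pseudoholomorphic spheres. Part (i) is due to Gromov. Part (ii) follows from the theorem of Koll\'ar and Ruan that a uniruled projective manifold has a nonzero genus zero Gromov--Witten invariant with a point constraint.

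\begin{result}[\cite{Gromov,Kollar,Ruan}]\label{res-spheres}
Let $\Omega$ be a K\"ahler form on a projective manifold $\overline W$, let $J$ be an $\Omega$-compatible almost complex structure, and let $x\in\overline W$.
\begin{itemize}
\item[(i)] If $\overline W=\PP^n$, there is a $J$-holomorphic sphere through $x$ in the homology class of a line.
\item[(ii)] If $\overline W$ is uniruled, there is a nonconstant $J$-holomorphic sphere through $x$ whose area is bounded by a constant independent of $J$ and $x$.
\end{itemize}
\end{result}

The next result, due to Stolzenberg and Lawrence, describes hulls of curves.

\begin{result}[\cite{Stolzenberg,Lawrence}; see {\cite[Chapters 3 and 4]{Stout}}]\label{res-hull}
Let $\Gamma\subset\C^n$ be the union of disjoint smooth oriented simple closed curves $\Gamma_1,\dots,\Gamma_r$. Then $\widehat\Gamma\setminus\Gamma$ is empty or a purely one-dimensional analytic subset of $\C^n\setminus\Gamma$ of finite area. For each of its irreducible components $V$ there are integers $n_i$ such that
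\[
\int_Vd\beta=\sum_i n_i\int_{\Gamma_i}\beta\quad\text{for every smooth $1$-form $\beta$ on $\C^n$.}
\]
\end{result}

We need the Anders\'en--Lempert theorem in the form given by Forstneri\v c and Rosay.

\begin{result}[{\cite[Theorem~2.1]{FR}}]\label{res-FR}
Let $K\subset\C^n$, $n\ge2$, be compact. Let $\Phi_t$, $t\in[0,1]$, be a smooth isotopy of injective holomorphic maps on a neighborhood of $K$, with $\Phi_0=\mathrm{id}$ and with every $\Phi_t(K)$ polynomially convex. Then $\Phi_1$ is a uniform limit of automorphisms of $\C^n$ on some neighborhood of $K$.
\end{result}

The last result collects the structure theory of affine ruled surfaces. Its hypothesis implies that the logarithmic Kodaira dimension is $-\infty$. The conclusions are due to Fujita, Miyanishi and Sugie, and to Kambayashi and Miyanishi.

\begin{result}[\cite{MS,KM}; see {\cite[Chapter 3, \S1]{Miyanishi}}]\label{res-fibration}
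Let $X$ be a smooth affine surface that admits a dominant morphism $B\times\C\to X$, where $B$ is a curve. Then there is a surjective morphism $\pi:X\to C$ onto a smooth curve which is a trivial $\mathbb A^1$-bundle over the complement of a finite set. With its reduced structure, each fibre is a disjoint union of affine lines. If all fibres are irreducible and reduced, then $\pi$ is a Zariski locally trivial $\mathbb A^1$-bundle.
\end{result}

\section{Runge embeddings and polynomial curves}\label{sec-curves}

In this section we prove Theorem~\ref{thm-curves}. Realize $X$ as a closed subvariety of $\C^N$, and put
\[
\psi=\log(1+|z|^2)|_X,\qquad \lambda=d^c\psi,\qquad \omega=d\lambda .
\]
Let $J_X$ be the complex structure of $X$. Define a real vector field $Z$ by $\omega(Z,\cdot)=\lambda$. Then $Z=\frac1{2\pi}\nabla\psi$ for the metric $\omega(\cdot,J_X\cdot)$. Its flow $Z_t$ exists for all $t\le0$, because $\psi$ is an exhaustion. Cartan's formula gives $Z_t^*\lambda=e^t\lambda$.

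\subsection{Compression into a compact set}

The first lemma is where the algebraicity of $X$ enters.

\begin{lemma}\label{lem-flow}
There are $a,T>0$ such that $Z_{-T}(X)\subset\{\psi<a\}$.
\end{lemma}

\begin{proof}
The map $z\mapsto vv^*/|v|^2$, where $v=(1,z)$, identifies $X$ with a bounded semialgebraic submanifold of the space of Hermitian matrices. It is an isometry up to a constant factor. The function $\rho=e^{-\psi}$ is semialgebraic, and its level sets $\{\rho=s\}$ are compact and nonempty for small $s>0$. Put
\[
m(s)=\min\{|\nabla\rho(x)|:\rho(x)=s\}.
\]
By semialgebraic choice \cite{BCR}, there is a semialgebraic arc $\gamma$ in $X$ with $\rho(\gamma(s))=s$ and $|\nabla\rho(\gamma(s))|=m(s)$. The arc is bounded as a matrix-valued function, so it has a convergent Puiseux expansion at $0$ with nonnegative exponents. Hence $|\gamma'(s)|\le c_1s^{\epsilon-1}$ for small $s$, with constants $c_1,\epsilon>0$.

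Differentiating $\rho(\gamma(s))=s$ gives $1\le m(s)|\gamma'(s)|$. Therefore, for some $a>1$,
\[
|\nabla\psi|=|\nabla\rho|/\rho\ \ge\ c_1^{-1}e^{\epsilon\psi}\quad\text{on }\{\psi\ge a-1\}.
\]
As long as $Z_{-t}(x)$ lies in this set, we have
\[
\frac{d}{dt}\,e^{-2\epsilon\psi(Z_{-t}(x))}\ \ge\ \frac{\epsilon}{\pi c_1^2}.
\]
The function being differentiated takes values in $(0,1]$. Hence every backward trajectory enters $\{\psi<a-1\}$ before the time $T=1+\pi c_1^2/\epsilon$. It stays there, since $\psi$ does not increase along it.
\end{proof}

From now on we identify $X$ with its Runge image in $W$. Choose a smooth projective compactification $\overline W$ such that $\overline W\setminus W$ is the support of an effective ample divisor. It exists by resolution of singularities. For $W=\C^n$ we take $\PP^n$. Let $\varphi_0=-\log\|\sigma\|$, where $\sigma$ is a section defining the divisor and the norm has positive curvature. Then $\varphi_0$ exhausts $W$, and $dd^c\varphi_0$ extends to a K\"ahler form on $\overline W$.

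\begin{lemma}\label{lem-form}
There is a smooth function $\varphi$ on $W$ which equals $\psi$ on $\{\psi\le a\}$ and for which $dd^c\varphi$ extends to a K\"ahler form $\Omega$ on $\overline W$.
\end{lemma}

\begin{proof}
The set $K=\{\psi\le a\}$ is $\Oc(X)$-convex, hence $\Oc(W)$-convex. Take $\tau$ as in Section~\ref{sec-prelims}, and take a smooth function $\chi$ with compact support in $X$ that equals $1$ near $K$. For large $A_1$, the function $\varphi_1=\chi\psi+A_1\tau$ is strictly plurisubharmonic on $W$ and equals $\psi$ on $K$.

Fix $b>\max_K\varphi_0$. For large $A_2$, the function $\varphi_2=A_2(\varphi_0-b)$ is smaller than $\varphi_1-1$ on $K$ and larger than $\varphi_1+1$ on $\{\varphi_0=b+1\}$. Let $\varphi$ be a regularized maximum of $\varphi_1$ and $\varphi_2$ on $\{\varphi_0\le b+1\}$, and let $\varphi=\varphi_2$ elsewhere.
\end{proof}

By the two lemmas, $\kappa=Z_{-T}:X\to W$ is a smooth open embedding with relatively compact image, and
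\begin{equation}\label{eq-exact}
\kappa^*d^c\varphi=e^{-T}\lambda,\qquad \kappa^*\Omega=e^{-T}\omega .
\end{equation}

\subsection{Holomorphic discs of bounded area}

\begin{proposition}\label{prop-discs}
Assume that $W$ is uniruled. There is $\Lambda>0$ with the following property. For $p\in X$ and $k>\psi(p)$, there are a number $c\in(k,k+1)$, a smoothly bounded domain $\Sigma\Subset\C$ and a holomorphic map $g$ from a neighborhood of $\overline\Sigma$ to $X$ such that
\[
p\in g(\Sigma),\qquad \psi\circ g<c\ \text{ on }\Sigma,\qquad \psi\circ g=c\ \text{ on }\partial\Sigma,\qquad \int_\Sigma g^*\omega\le\Lambda .
\]
If $W=\C^n$, then $\Sigma$ can be taken simply connected.
\end{proposition}

\begin{proof}
By \eqref{eq-exact}, the structure $\kappa_*J_X$ is compatible with $\Omega$. Compatible almost complex structures are the sections of a bundle with contractible fibres. So there is an $\Omega$-compatible $J$ on $\overline W$ which equals $\kappa_*J_X$ on $\kappa(\{\psi\le k+1\})$ and equals the original complex structure near $\overline W\setminus W$.

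Result~\ref{res-spheres} gives a nonconstant $J$-holomorphic map $u:\PP^1\to\overline W$ through $\kappa(p)$. Its area is at most a constant $\Lambda_0$ independent of $p$ and $k$. On $u^{-1}(\kappa(\{\psi<k+1\}))$ the map $g=\kappa^{-1}\circ u$ is holomorphic. Choose a regular value $c\in(k,k+1)$ of $v=\psi\circ g$.

The set $S=\{v\le c\}$ is a compact subsurface of $\PP^1$ with smooth boundary. It is not all of $\PP^1$, since $X$ contains no compact curve. Let $\Sigma$ be a component of its interior that contains a preimage of $p$. By \eqref{eq-exact},
\[
\int_\Sigma g^*\omega=e^T\int_\Sigma u^*\Omega\le e^T\Lambda_0=:\Lambda .
\]

Now let $W=\C^n$, and take $u$ in the class of a line. Near the hyperplane at infinity $J$ is standard, and the image of $u$ is not contained in this hyperplane. By positivity of intersections, exactly one point is mapped to it. We take that point to be $\infty$, so that $u(\C)\subset\C^n$ and $S\subset\C$.

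Suppose that $\C\setminus S$ has a bounded component $\Sigma'$. Along $\partial\Sigma'$, the derivative of $v$ in the direction pointing out of $\Sigma'$ is negative. Stokes' theorem and \eqref{eq-exact} give
\[
0\le\int_{\Sigma'}u^*\Omega=\int_{\partial\Sigma'}u^*d^c\varphi=e^{-T}\int_{\partial\Sigma'}d^cv<0,
\]
a contradiction. Thus $\C\setminus S$ is connected, and $\Sigma$ is simply connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-curves}]
(i) Fix $p\in X$ and put $b=\psi(p)+1$. For each integer $k>b$, Proposition~\ref{prop-discs} and the Riemann mapping theorem give a continuous map $g_k:\{|\zeta|\le R_k\}\to X$, holomorphic in the interior, with $g_k(0)=p$. The nonnegative subharmonic function $v_k=\psi\circ g_k$ exceeds $k$ on the boundary circle, and $\int dd^cv_k\le\Lambda$. Rescale $\zeta$ so that $R_k>1$ and
\begin{equation}\label{eq-normal}
\max_{|\zeta|\le1}v_k=b .
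\end{equation}

Let $\mu_k(r)$ be the mean of $v_k$ over $\{|\zeta|=r\}$. Jensen's formula gives
\[
\mu_k(r)\le b+\Lambda\log r,\qquad 1\le r\le R_k .
\]
Taking $r=R_k$ shows that $R_k\to\infty$. Since $v_k\ge0$, the Poisson inequality gives
\[
\max_{|\zeta|\le r}v_k\le3\mu_k(2r)\le 3b+3\Lambda\log(2r),\qquad 1\le r\le R_k/2 .
\]
By Montel's theorem, a subsequence of $(g_k)$ converges to an entire map $g:\C\to X\subset\C^N$ with $g(0)=p$. The last estimate shows that $g$ has polynomial growth, so its components are polynomials. By \eqref{eq-normal} it is not constant.

(ii) Fix $p\in X$. Let $g_k:\Sigma_k\to X$ and $c_k$ be given by Proposition~\ref{prop-discs}. The image $V_k=g_k(\Sigma_k)$ is a closed analytic curve in $\{\psi<c_k\}$ through $p$, of area at most $\Lambda$. By Bishop's compactness theorem, a subsequence converges to a closed analytic curve $V\subset X$ through $p$. It has finite Fubini--Study area, so it is algebraic (see \cite{Chirka} for both facts).

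Suppose that a component of $V$ has positive geometric genus. Then the regular part of $V$ contains a relatively compact domain $Q$ of positive genus. Choose a holomorphic tubular neighborhood $\overline Q\times\overline{\mathbb B}\subset X$, with $\mathbb B$ a ball in $\C^{n-1}$, that meets $V$ only in $\overline Q\times\{0\}$. For large $k$ in the subsequence, $V_k$ meets $Q\times\mathbb B$ and misses $\overline Q\times\partial\mathbb B$. Hence a component of the planar set $g_k^{-1}(Q\times\mathbb B)$ is mapped properly and holomorphically onto $Q$.

On $Q$ there are closed $1$-forms $\beta_1,\beta_2$ with compact support and $\int\beta_1\wedge\beta_2\ne0$. Their pullbacks have the same properties, which is impossible on a planar domain. So every component of $V$ is rational. Thus a rational curve passes through every point of $X$, and $X$ is uniruled.
\end{proof}

\section{Runge tubes over immersed Riemann surfaces}\label{sec-tubes}

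In this section we prove Theorem~\ref{thm-tubes}. Put $\alpha=z_1\,dz_2$. We begin with a criterion for polynomial convexity.

\begin{lemma}\label{lem-periods}
Let $K$ be a connected, smoothly bounded compact domain in an open Riemann surface, and let $f$ be an injective holomorphic immersion of a neighborhood of $K$ into $\C^2$. If $\int_\gamma f^*\alpha\neq0$ for every nonzero $\gamma\in H_1(K,\Z)$, then $f(K)$ is polynomially convex.
\end{lemma}

\begin{proof}
Let $\gamma_1,\dots,\gamma_r$ be the oriented boundary curves of $K$, and put $\Gamma=f(\partial K)$. The hull of $f(K)$ is $\widehat\Gamma$. Let $V$ be an irreducible component of $\widehat\Gamma\setminus\Gamma$, with integers $n_i$ as in Result~\ref{res-hull}. We must show that $V\subset f(K)$.

The form $d\alpha$ vanishes on complex curves, so $f^*\alpha$ has period zero on $\sum n_i\gamma_i$. By assumption this class is zero in $H_1(K,\Z)$. Hence all $n_i$ are equal to one integer $m$, and
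\begin{equation}\label{eq-closed}
\int_Vd\beta=m\int_{f(K)}d\beta\quad\text{for every smooth $1$-form }\beta .
\end{equation}

Choose a linear function $\ell$ that is nonconstant on $V$ and on $f(K)$. For a polynomial $P$ put
\[
s_P(\zeta)=\sum_{z\in V,\ \ell(z)=\zeta}P(z)\ -\ m\sum_{z\in f(K),\ \ell(z)=\zeta}P(z).
\]
Both curves are bounded and have finite area. So the sums are finite for almost every $\zeta$, and $s_P$ is integrable with compact support. Apply \eqref{eq-closed} to $\beta=(\chi\circ\ell)P\,d\ell$, where $\chi$ is a test function on $\C$. This shows that $\bar\partial s_P=0$ in the sense of distributions, so $s_P=0$ almost everywhere.

For almost every $\zeta$ this holds for all monomials at once, and hence for all $P$. Polynomials interpolate on finite sets, so $V\cap\ell^{-1}(\zeta)\subset f(K)$ for these $\zeta$. Since $\ell|_V$ is an open map and $f(K)$ is closed, $V\subset f(K)$.
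\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-tubes}]
A Runge embedding of $C\times\C$ restricts to an injective immersion of $C\times\{0\}$. Conversely, let $f:C\to\C^2$ be an injective holomorphic immersion.

\smallskip
\noindent\emph{Step 1: perturbation of the periods.}
The cotangent bundle of $C$ is trivial and is generated by $df_1$ and $df_2$. By Cartan's Theorem~B, there is a holomorphic map $\nu:C\to\C^2$ such that $\theta=\nu_1\,df_2-\nu_2\,df_1$ has no zeros.

The group $H_1(C,\Z)$ is free and countable. By the theorem of Behnke and Stein \cite{BS}, the periods of a holomorphic $1$-form on $C$ can be prescribed. So there is $h\in\Oc(C)$ such that $\int_\gamma h\theta\ne0$ for all nonzero $\gamma\in H_1(C,\Z)$.

Put $f_s=f+sh\nu$ for $s\in\C$. Then $\int_\gamma f_s^*\alpha$ is a polynomial in $s$ with linear coefficient
\[
\int_\gamma \big(h\nu_1\,df_2+f_1\,d(h\nu_2)\big)=\int_\gamma h\theta .
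\]
Hence there is a countable set $E\subset\C$ such that $\int_\gamma f_s^*\alpha\ne0$ for all $s\notin E$ and all $\gamma\ne0$.

\smallskip
\noindent\emph{Step 2: polynomially convex tubes.}
Exhaust $C$ by connected, smoothly bounded, compact $\Oc(C)$-convex domains $C_j$ with $C_j\subset C_{j+1}^\circ$. The maps $H_1(C_j,\Z)\to H_1(C,\Z)$ are injective. Put $L_j=C_j\times\{|w|\le j\}$ and
\[
G(x,w)=f(x)+w\nu(x),\qquad A_{s,\delta}(x,w)=(x,sh(x)+\delta w),\qquad G_{s,\delta}=G\circ A_{s,\delta}.
\]
Along $C\times\{0\}$ the map $G$ is injective and locally biholomorphic. It is therefore injective on a neighborhood $U_j$ of the compact set $C_j\times\{0\}$. Choose $\sigma_j>0$ so that $(x,sh(x))\in U_j$ for $x\in C_j$ and $|s|\le\sigma_j$. By Lemma~\ref{lem-periods}, $f_s(C_j)$ is polynomially convex for all $s$ in
\[
D_j=\{s\in\C:|s|<\sigma_j\}\setminus E .
\]

Call a pair $(s,\delta)$ \emph{$j$-admissible} if $s\in D_j$, $\delta>0$, and for all $\delta'\in(0,\delta]$ the set $A_{s,\delta'}(L_j)$ lies in $U_j$ and $G_{s,\delta'}(L_j)$ is polynomially convex.

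For each $s\in D_j$, this holds when $\delta$ is small. Indeed, $f_s(C_j)$ has a Stein Runge neighborhood $U\subset G(U_j)$. For small $\delta'$ we have $A_{s,\delta'}(L_j)\subset U_j$ and $G_{s,\delta'}(L_j)\subset U$. The first set is $\Oc(C\times\C)$-convex. Hence the second is $\Oc(U)$-convex, and so it is polynomially convex.

\smallskip
\noindent\emph{Step 3: comparison of the tubes.}
For maps $F,F'$ defined near $L_j$, write $F\rightsquigarrow F'$ if there are automorphisms $\Phi_i$ of $\C^2$ with $\Phi_i\circ F\to F'$ uniformly near $L_j$. This relation is transitive. We claim that
\begin{equation}\label{eq-compare}
G_{s,\delta}\rightsquigarrow G_{s',\delta'}\quad\text{for all $j$-admissible pairs $(s,\delta)$ and $(s',\delta')$.}
\end{equation}

If $s=s'$, apply Result~\ref{res-FR} on the set $G_{s,\delta}(L_j)$ to the isotopy $G_{s,\delta_t}\circ G_{s,\delta}^{-1}$, where $\delta_t=(1-t)\delta+t\delta'$.

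If $s\ne s'$, join them by a circular arc $s_t$ in $D_j$. This is possible since $E$ is countable. The isotopy $G_{s_t,1}\circ G_{s,1}^{-1}$ is defined near $f_s(C_j)$ and carries this set to the polynomially convex sets $f_{s_t}(C_j)$. By Result~\ref{res-FR}, its final map is a limit of automorphisms on a neighborhood of $f_s(C_j)$. For small $\eta$ this neighborhood contains $G_{s,\eta}(L_j)$, so $G_{s,\eta}\rightsquigarrow G_{s',\eta}$. The first case and transitivity now give \eqref{eq-compare}.

\smallskip
\noindent\emph{Step 4: the limit.}
Choose a pair $(s_j,\delta_j)$ that is $i$-admissible for all $i\le j$, and put $G_j=G_{s_j,\delta_j}$. Let $F_1=G_1$. By \eqref{eq-compare} we can choose automorphisms $\Psi_{j+1}$ inductively so that $F_{j+1}=\Psi_{j+1}\circ G_{j+1}$ is as close to $F_j$ on $L_j$ as we wish. We make the errors so small that $F_j$ converges locally uniformly to a map $F:C\times\C\to\C^2$ whose Jacobian is nonzero at some point. By Hurwitz's theorem, $F$ is injective.

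Fix $j$. For large $k$ we have
\[
F(L_j)\subset F_k(L_{j+1})\subset F(C\times\C).
\]
The set $F_k(L_k)$ is polynomially convex, and $L_{j+1}\subset L_k$ is $\Oc(C\times\C)$-convex. By the Oka--Weil theorem, $F_k(L_{j+1})$ is polynomially convex too. Hence every holomorphic function on $F(C\times\C)$ is a uniform limit of polynomials on $F(L_j)$. Thus $F$ is a Runge embedding.
\end{proof}

\section{Runge embeddings of affine surfaces}\label{sec-surfaces}

\begin{proof}[Proof of Theorem~\ref{thm-surfaces}]
Holomorphic line bundles over open Riemann surfaces are trivial. So (ii) implies (i) by Theorem~\ref{thm-tubes}.

Assume (i). The polynomial curves in $X$ are parametrized by countably many varieties, and by Theorem~\ref{thm-curves}(i) they cover $X$. Hence, for one of these varieties $P$, the evaluation map $P\times\C\to X$ is dominant. At a general point its differential is surjective and does not vanish in the direction of $\C$. Restricting to a suitable curve $B\subset P$, we obtain a dominant morphism $B\times\C\to X$. Let $\pi:X\to C$ be the fibration given by Result~\ref{res-fibration}.

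By \cite{AN}, $H_2(X,\Z)=0$ and $H_1(X,\Z)$ is torsion free. These groups are finitely generated, so $H^2(X,\Z)=0$. Since $X$ is Stein, every effective divisor on $X$ is the divisor of a holomorphic function.

Fix $c\in C$ and write $\pi^*(c)=\sum_{i=1}^rm_iY_i$, with distinct irreducible curves $Y_i$ and $m_i\ge1$. Choose $f\in\Oc(X)$ with divisor $Y_1$. For a small punctured disc $\Delta^*$ about $c$, we have $\pi^{-1}(\Delta^*)\cong\Delta^*\times\C$, and $f$ has no zeros there. Hence there is $k\in\Z$ such that, for every loop $\gamma$ in this set, the winding number of $f\circ\gamma$ about $0$ is $k$ times that of $\pi\circ\gamma$ about $c$.

Take for $\gamma$ the boundary of a small disc transverse to $Y_i$ at a general point. We get $km_1=1$, and $km_i=0$ for $i>1$. Therefore $r=1$ and $m_1=1$.

So all fibres are irreducible and reduced, and $\pi$ is an $\mathbb A^1$-bundle. In particular $H^2(C,\Z)=H^2(X,\Z)=0$, so $C$ is affine. An $\mathbb A^1$-bundle is a torsor under a line bundle, and over an affine base it has a section. Hence $X$ is a line bundle over $C$. The restriction of the Runge embedding to the zero section is an injective immersion of $C$.
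\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-rational}]
A smooth affine curve of genus zero is isomorphic to $\C\setminus A$ with $A$ finite, and algebraic line bundles over it are trivial. A smooth affine curve of genus one is an open subset of a smooth Weierstrass cubic in $\C^2$. So (i) and (ii) follow from Theorem~\ref{thm-surfaces}, and (ii) gives the sufficiency in (iii).

For the necessity in (iii), part (ii) gives $\C^2\setminus\{g=0\}\cong(\C\setminus A)\times\C$. On each line $\{c\}\times\C$ the polynomial $g$ has no zeros, so it is constant. These lines are therefore closed in $\C^2$. By the Abhyankar--Moh--Suzuki theorem \cite{AM}, one of them is $\{z_1=0\}$ in suitable polynomial coordinates. On each of the others $z_1$ has no zeros, so it is constant. Thus $g$ is constant on infinitely many lines $\{z_1=\mathrm{const}\}$, and $\partial g/\partial z_2=0$.
\end{proof}

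\begin{proof}[Proof of Corollary~\ref{cor-birational}]
Let $M$ be birational to $Y\times\C$. By the primitive element theorem, $Y$ is birational to a hypersurface $\{P(x,y)=0\}\subset\C^{n-1}\times\C$, where $P$ is irreducible and monic of degree $d$ in $y$. Let $\delta(x)$ be its discriminant. The polynomial
\[
Q(x,y)=\delta(x)^dP\big(x,\,y-1/\delta(x)\big)
\]
equals $(-1)^d$ on $\{\delta=0\}$. So $H=\{Q=0\}$ is a closed hypersurface in $\C^n$ that is isomorphic to $\{P=0,\ \delta\ne0\}$, and $dQ$ does not vanish on it. Its normal bundle is trivial.

By \cite[Theorem~1.1]{FW}, the normal bundle of a closed complex submanifold of $\C^n$ of positive codimension has a Runge embedding in $\C^n$. This applies to $H\times\C$, which is birational to $M$. The second assertion follows from Theorem~\ref{thm-curves}. The third holds because uniruled surfaces are ruled.
\end{proof}

\section{Affine Loewner ranges}\label{sec-loewner}

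Let $G$ be a Herglotz vector field on a complete hyperbolic domain $D$. The Loewner PDE
\[
\frac{\partial f_t}{\partial t}(z)=-df_t(z)\,G(z,t)
\]
has a univalent solution with values in a complex manifold of the same dimension. The union $\bigcup_{t\ge0}f_t(D)$ is unique up to biholomorphism and is called the \emph{Loewner range} of $G$ (see \cite{ABW}).

\begin{proof}[Proof of Corollary~\ref{cor-loewner}]
By \cite[Theorem~1.10]{GP}, the Loewner range of a Herglotz vector field on a complete hyperbolic Runge domain in $\C^2$ has a Runge embedding in $\C^2$. So the condition is necessary by Theorem~\ref{thm-surfaces}.

Conversely, let $X$ satisfy the condition. Then $X$ is biholomorphic to $C\times\C$ and has a Runge embedding $F$ in $\C^2$. Let $\Delta$ be the unit disc. If $C$ is hyperbolic, put
\[
D_0=C\times\Delta,\qquad f_t(x,w)=(x,e^tw).
\]
Otherwise $C$ is $\C$ or $\C^*$, and we put
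\[
D_0=(C\cap\Delta)\times\Delta,\qquad f_t(x,w)=(e^tx,e^tw).
\]
In both cases $D_0$ is complete hyperbolic and Runge in $C\times\C$. The maps $f_t$ solve the Loewner PDE of the semicomplete field $-w\,\partial_w$ in the first case, and of $-x\,\partial_x-w\,\partial_w$ in the second. Their images exhaust $C\times\C$. Transporting the field to the Runge domain $F(D_0)\subset\C^2$ finishes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} S. S. Abhyankar and T. T. Moh, \emph{Embeddings of the line in the plane}, J. Reine Angew. Math. 276 (1975), 148--166.

\bibitem{AS} M. Abouzaid and P. Seidel, \emph{An open string analogue of Viterbo functoriality}, Geom. Topol. 14 (2010), 627--718.

\bibitem{ADGWX} S. An, Y.-H. Du, B. Guo, P.-C. Wang and S.-Y. Xie, \emph{Oka manifolds are ubiquitous}, arXiv:2610.10493.

\bibitem{AN} A. Andreotti and R. Narasimhan, \emph{A topological property of Runge pairs}, Ann. of Math. 76 (1962), 499--509.

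\bibitem{ABW} L. Arosio, F. Bracci and E. F. Wold, \emph{Solving the Loewner PDE in complete hyperbolic starlike domains of $\C^N$}, Adv. Math. 242 (2013), 209--216.

\bibitem{BS} H. Behnke and K. Stein, \emph{Entwicklung analytischer Funktionen auf Riemannschen Fl\"achen}, Math. Ann. 120 (1949), 430--461.

\bibitem{BN} S. R. Bell and R. Narasimhan, \emph{Proper holomorphic mappings of complex spaces}, in Several Complex Variables VI, Encyclopaedia Math. Sci. 69, Springer, 1990, 1--38.

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{BRS} F. Bracci, J. Raissy and B. Stens{\o}nes, \emph{Automorphisms of $\C^k$ with an invariant non-recurrent attracting Fatou component biholomorphic to $\C\times(\C^*)^{k-1}$}, J. Eur. Math. Soc. 23 (2021), 639--666.

\bibitem{Chirka} E. M. Chirka, \emph{Complex Analytic Sets}, Kluwer, 1989.

\bibitem{CE} K. Cieliebak and Y. Eliashberg, \emph{The topology of rationally and polynomially convex domains}, Invent. Math. 199 (2015), 215--238.

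\bibitem{Forstneric} F. Forstneri\v c, \emph{Stein Manifolds and Holomorphic Mappings}, 2nd ed., Springer, 2017.

\bibitem{FR} F. Forstneri\v c and J.-P. Rosay, \emph{Approximation of biholomorphic mappings by automorphisms of $\C^n$}, Invent. Math. 112 (1993), 323--349; erratum, 118 (1994), 573--574.

\bibitem{FW} F. Forstneri\v c and E. F. Wold, \emph{Runge tubes in Stein manifolds with the density property}, Proc. Amer. Math. Soc. 148 (2020), 569--575.

\bibitem{GP} S. Gorai and G. Paul, \emph{Runge embeddings, approximation of biholomorphisms on Stein manifolds, and the Loewner PDE}, arXiv:2608.22502.

\bibitem{Gromov} M. Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. 82 (1985), 307--347.

\bibitem{KM} T. Kambayashi and M. Miyanishi, \emph{On flat fibrations by the affine line}, Illinois J. Math. 22 (1978), 662--671.

\bibitem{Kollar} J. Koll\'ar, \emph{Low degree polynomial equations: arithmetic, geometry and topology}, in European Congress of Mathematics, Vol. I (Budapest, 1996), Birkh\"auser, 1998, 255--288.

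\bibitem{Lawrence} M. G. Lawrence, \emph{Polynomial hulls of rectifiable curves}, Amer. J. Math. 117 (1995), 405--417.

\bibitem{McLean} M. McLean, \emph{Symplectic invariance of uniruled affine varieties and log Kodaira dimension}, Duke Math. J. 163 (2014), 1929--1964.

\bibitem{Miyanishi} M. Miyanishi, \emph{Open Algebraic Surfaces}, CRM Monograph Series 12, Amer. Math. Soc., 2001.

\bibitem{MS} M. Miyanishi and T. Sugie, \emph{Affine surfaces containing cylinderlike open sets}, J. Math. Kyoto Univ. 20 (1980), 11--42.

\bibitem{Ruan} Y. Ruan, \emph{Virtual neighborhoods and pseudo-holomorphic curves}, Turkish J. Math. 23 (1999), 161--231.

\bibitem{SS} P. Seidel and I. Smith, \emph{The symplectic topology of Ramanujam's surface}, Comment. Math. Helv. 80 (2005), 859--881.

\bibitem{Stolzenberg} G. Stolzenberg, \emph{Uniform approximation on smooth curves}, Acta Math. 115 (1966), 185--198.

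\bibitem{Stout} E. L. Stout, \emph{Polynomial Convexity}, Progress in Mathematics 261, Birkh\"auser, 2007.

\end{thebibliography}

\end{document}
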